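\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\pt}{\on{pt}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\hG}{\hat\Gamma_X}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}

\title[Proper potentials, Gamma and growth]{Proper Landau--Ginzburg potentials, the Gamma conjecture and the growth of curve counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Fano manifold of dimension $n\geq2$ and arbitrary Picard rank, with a smooth anticanonical divisor $D$. The mirror potential of $(X,D)$ is a theta function $W$, defined as a formal series. (1) We prove that its coefficients count curves. (2) We deduce that $W$ converges and is univalent all the way to the conifold point. (3) If $X$ satisfies Gamma conjecture I, we show that the exponential growth rate of the counts is a zero of the Gamma class central charge. We also prove the mirror symmetric Gamma conjecture for $W$ as an identity of convergent integrals. Under an explicit condition on the quantum spectrum we obtain exact large degree asymptotics for the relative and local invariants in every dimension $n\geq3$. We verify this condition for Grassmannians and for complete intersections of index at least two.
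\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
You \cite{You25} approaches the mirror symmetric Gamma conjecture through theta functions. These are formal series of relative Gromov--Witten invariants, while the conjecture integrates them over a noncompact cycle. One therefore needs to know how far they converge, that is, how fast the invariants grow. This article studies that question for smooth anticanonical pairs.

\subsubsection{The Gamma conjecture}
Let $X$ be a Fano manifold of dimension $n\geq 2$ and index $\iota$. Write $c=c_1(X)$ and fix $\tau\in H^2(X,\mathbb R)$. The regularized quantum period has coefficients $a_0=1$, $a_1=0$ and
\[
a_d=d!\sum_{c\cdot\beta=d}e^{\tau\cdot\beta}\langle[\pt]\psi^{d-2}\rangle^X_{0,1,\beta},\qquad d\geq2.
\]
Put
\[
\Phi(\lambda)=\sum_{d\geq0}a_d\lambda^{-d-1},\qquad T=\limsup_{d\to\infty}|a_d|^{1/d}.
\]
The number $T$ is the A-model conifold value of \cite{GHIKLS}.

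Gamma conjecture I \cite{GGI} says that the $J$-function of $X$ is asymptotically proportional to the Gamma class $\hG$. We say that $(X,\tau)$ satisfies $(\Gamma)$ if this conjecture and the underlying Property $\cO$ hold; see Definition \ref{def-gamma}. For $\tau=0$ this is known for Grassmannians \cite{GGI}, all flag varieties \cite{CL,Chow}, Fano complete intersections in projective space \cite{GI,SS,Ke}, and Fano threefolds of Picard rank one \cite{GZ}. It fails for some Fano manifolds \cite{GHIKLS}.

\subsubsection{The growth of Gromov--Witten invariants}
Since \cite{CdGP}, the growth of curve counts on a Calabi--Yau manifold has been expected to be set by the conifold point, where the central charge of the structure sheaf vanishes. Klemm and Zaslow \cite{KZ} made the corresponding prediction for canonical bundles of del Pezzo surfaces. Doran and Kerr \cite{DK} studied it for toric surfaces through regulators on the mirror elliptic curves.

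The difficulty lies in inverting the mirror map. The inverse could have singularities off the real axis that are closer than the conifold point, and the singular points of the Picard--Fuchs equation do not detect them. We rule these out for every smooth anticanonical pair, without any formula for the periods.

\subsubsection{Key ingredients}
The proof has three ingredients.
\begin{itemize}
\item The identification of the theta function with the inverse mirror map. It is due to Gr\"afnitz, Ruddat and Zaslow \cite{GRZ} for toric del Pezzo surfaces and to You \cite{You22} in general.
\item A residue argument, which shows that the coefficients of the theta function are enumerative. By Pringsheim's theorem, its radius of convergence can then be read off on the positive real axis.
\item The Laplace transform of the quantum differential equation, which describes the singularity at the conifold point. Its link with the Gamma conjecture comes from \cite{GGI,GZ,GI,Iritani}.
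\end{itemize}

\subsection{The potential}
Let $D\in|-K_X|$ be smooth. For $d=D\cdot\beta\geq2$, let
\[
N_\beta=\langle[\pt]_{d-1},[1]_1\rangle^{(X,D)}_{0,2,\beta},\qquad N_d=\sum_{c\cdot\beta=d}e^{\tau\cdot\beta}N_\beta .
\]
Thus $N_\beta$ is the virtual number of rational curves with contact order $d-1$ at a given point of $D$. The proper Landau--Ginzburg potential is
\[
W(x)=\vartheta_1=x+\sum_{d\geq2}(d-1)N_d\,x^{1-d}.
\]

\begin{theorem}[= Theorems \ref{thm-enum} and \ref{thm-conv}, Corollary \ref{cor-rate}]\label{intro-conv}
For every such pair $(X,D)$, set
\[
R=T\exp\Big(-\sum_{d\geq2}\frac{a_d}{d\,T^d}\Big).
\]
\begin{enumerate}
\item Each $N_\beta$ is an actual number of curves.
\item We have $0<R<T<\infty$. The series $W$ converges absolutely for $|x|\geq R$, is injective on $|x|>R$, and satisfies $W(R)=T$.
\item We have $\limsup N_d^{1/d}=R$, unless $\Phi(\lambda)\asymp(\lambda-T)^{-1/2}$ as $\lambda\downarrow T$. This exception does not occur if $T$ is a simple eigenvalue of $c\star_\tau$, and in particular not under $(\Gamma)$.
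\end{enumerate}
\end{theorem}

When $X$ has a Laurent polynomial mirror with nonnegative coefficients, $\log R$ is a Mahler measure (Remark \ref{rmk-mahler}).

\subsection{Mirror symmetric Gamma conjecture}
The one-point descendant invariants of the total space of $K_X$ are recorded by classes $M_d\in H^*(X)$, defined in \eqref{def-M}. Write $\bar\alpha=(-1)^{\deg/2}\alpha$. Up to normalization, the central charge of the zero section is
\begin{equation}\label{def-Z}
\cZ(x)=\int_X\frac{\hG}{\Gamma(1+c)}\,e^{-\tau}x^{c}\Big(1-c\sum_{d\geq1}\overline{M}_d\,x^{-d}\Big).
\end{equation}

\begin{theorem}[= Theorems \ref{thm-pt} and \ref{thm-O}]\label{intro-gamma}
Let $z>0$.
\begin{enumerate}
\item For every pair $(X,D)$,
\[
(2\pi i)^{n-1}\oint_{|x|=R}e^{-W/z}\frac{dx}{x}=\int_X\big(z^{c}z^{\deg/2}J_X(\tau,-z)\big)\hG\on{Ch}(\cO_{\pt}).
\]
\item Under $(\Gamma)$, the function $\cZ$ continues analytically along $(R,\infty)$, tends to zero at $R$, and satisfies
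\[
\int_R^\infty e^{-W/z}\,d\cZ=\int_X\big(z^{c}z^{\deg/2}J_X(\tau,-z)\big)\hG .
\]
\end{enumerate}
\end{theorem}

Under $(\Gamma)$, the real cycle therefore lies over exactly those $x>0$ at which the theta function converges, and the growth rate of $N_d$ is a zero of the central charge.

\subsection{Exact asymptotics}
Let $K$ be the compact set $\C\setminus W(\{|x|>R\})$. Consider the following condition.
\begin{itemize}
\item[(S)] Every eigenvalue of $c\star_\tau$, apart from the numbers $\zeta T$ with $\zeta^\iota=1$, lies in the interior of $K$.
\end{itemize}
It holds as soon as these eigenvalues have modulus less than $2R-T$.

\begin{theorem}[= Theorem \ref{thm-asym}, Proposition \ref{prop-ex}]\label{intro-asym}
Let $n\geq3$, and assume $(\Gamma)$ and {\rm(S)}. There are an explicit number $\kappa>0$ and an explicit nonzero class $\kappa'\in H^*(X)$ such that
\[
N_d=(\kappa+o(1))\,\frac{R^d}{d^{\,n/2+2}},\qquad c\,M_d=(\kappa'+o(1))\,\frac{R^d}{d^{\,n/2+1}}
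\]
as $d\to\infty$ through multiples of $\iota$. The hypotheses hold at $\tau=0$ for all Grassmannians, and for all Fano complete intersections in projective space of index at least two, of dimension at least three.
\end{theorem}

\begin{remark}
These results have the following limits. We do not prove Gamma conjecture I; it is a hypothesis in Theorem \ref{intro-gamma}(2) and Theorem \ref{intro-asym}. We do not exclude the exception in Theorem \ref{intro-conv}(3) in general, although we know no example of it. Finally, the results concern $(X,D)$ and $K_X$. They do not determine the growth of the invariants of the compact Calabi--Yau manifold $D$.
\end{remark}

\section{Gromov--Witten theory of smooth pairs}

Throughout, $H^*(X)$ denotes even cohomology with complex coefficients, and $\delta=\deg/2$.

\subsection{The $J$-function}
Let $\mathbb J_X$ be the fundamental solution with $\mathbb J_X(\tau,z)1=J_X(\tau,z)=e^{\tau/z}(1+\cdots)$, as in \cite[Section 1.1]{You25}. Put $L(t,z)=\mathbb J_X(\tau+c\log t,z)$. We use the standard identities
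\begin{equation}\label{eq-L}
zt\partial_tL=L\circ(c\star_{\tau+c\log t}),\qquad
\int_XL(t,-z)\alpha\cup L(t,z)\alpha'=\int_X\alpha\cup\alpha'.
\end{equation}
Let $A=c\star_\tau$. By homogeneity, $c\star_{\tau+c\log t}=t\cdot t^{-\delta}At^{\delta}$. Hence $Y^\pm(t)=L(t,\pm1)t^{-\delta}$ satisfies
\begin{equation}\label{eq-Y}
\partial_tY^\pm=Y^\pm(\pm A-\delta/t).
\end{equation}
Define $J_d\in H^*(X)$ by the first identity below. The second follows by homogeneity.
\[
Y^+(t)1=e^{\tau}\sum_{d\geq0}J_d\,t^{d+c},\qquad
Y^-(t)1=e^{-\tau}\sum_{d\geq0}(-1)^d\bar J_d\,t^{d-c}.
\]
The degree zero part of $J_d$ is $a_d/d!$, and $Y^-(1/z)1=z^cz^{\delta}J_X(\tau,-z)$.

\begin{definition}\label{def-gamma}
Let $T_0$ be the spectral radius of $A$. The pair $(X,\tau)$ satisfies $(\Gamma)$ if the following hold.
\begin{enumerate}
\item $T_0$ is a simple eigenvalue of $A$, and every eigenvalue of modulus $T_0$ is $\zeta T_0$ with $\zeta^\iota=1$.
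\item Every row solution of $y'=-y(A+\delta/t)$ for which $e^{T_0t}y(t)$ has polynomial growth as $t\to+\infty$ is a multiple of $\alpha\mapsto\int_X\hG\cup Y^-(t)\alpha$.
\item As $t\to+\infty$, we have $Y^+(t)1=Ct^{-n/2}e^{T_0t}(\hG+O(1/t))$ with $C\neq0$.
\end{enumerate}
\end{definition}

For $\tau=0$, condition (1) is Property $\cO$. Given (1), conditions (2) and (3) are equivalent forms of Gamma conjecture I; see \cite[Section 3]{GGI} and \cite[Section 3]{GI}.

\subsection{The relative mirror map}
Set
\begin{equation}\label{eq-mirror}
x(\lambda)=\lambda\exp\Big(-\sum_{d\geq2}\frac{a_d}{d}\lambda^{-d}\Big),\qquad\text{so that}\qquad\frac{d\log x}{d\lambda}=\Phi(\lambda).
\end{equation}

\begin{theorem}[\cite{You22}; see also \cite{You25}]\label{thm-you}
The formal series $W(x)$ is the compositional inverse of $x(\lambda)$.
\end{theorem}

Taking the residue of $\lambda^k\Phi(\lambda)d\lambda$ at infinity gives
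\begin{equation}\label{eq-ct}
a_k=[x^0]\,W(x)^k .
\end{equation}

\subsection{Local invariants}
Let $\pi$ and $f$ be the universal curve and the universal map over $\overline M_{0,1}(X,\beta)$. Define
\begin{equation}\label{def-M}
M_d=(-1)^{d-1}\sum_{c\cdot\beta=d}e^{\tau\cdot\beta}\on{ev}_*\Big(\frac{e(R^1\pi_*f^*K_X)}{1-\psi}\cap[\overline M_{0,1}(X,\beta)]^{\on{vir}}\Big).
\end{equation}
By \cite{vGGR}, local invariants are related to the invariants of $(X,D)$ with maximal tangency.

Write $(c)_d=c(c+1)\cdots(c+d-1)$. We use the mirror theorem for the concave bundle $K_X$ \cite{CG,CCIT}, at $z=1$ and with the Novikov variable of $\beta$ multiplied by $(-1)^{c\cdot\beta}$. It states that, for $x=x(\lambda)$,
\begin{equation}\label{eq-local}
I_K(\lambda):=e^\tau\sum_{d\geq0}J_d\,(c)_d\,\lambda^{-d-c}
=e^\tau x^{-c}\Big(1+c\sum_{d\geq1}M_d\,x^{-d}\Big).
\end{equation}

\section{The theta function counts curves}

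The next lemma is a residue argument of the kind used by Voisin \cite{Voisin} to construct correspondences on Calabi--Yau manifolds.

\begin{lemma}\label{lem-residue}
For each $d$ there is a dense open set $U\subset D$ such that every $p\in U$ has the following properties.
\begin{enumerate}
\item No rational curve in $D$ of anticanonical degree at most $d$ passes through $p$.
\item There is no nonconstant map $f:\PP^1\to X$ of anticanonical degree at most $d$ with $f^{-1}(D)=\{0\}$ and $f(0)=p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisor $D$ is connected and $K_D$ is trivial. So $D$ is not uniruled, which gives (1).

For (2), fix $m\leq d$. The maps with $f^*D=m[0]$ form a scheme of finite type. Suppose that evaluation at $0$ maps it dominantly to $D$. Then there are a smooth variety $S$ of dimension $n-1$ and a morphism $F:S\times\PP^1\to X$ such that $F^*D=m(S\times\{0\})$ and $e=F(\cdot,0):S\to D$ is \'etale.

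Let $\Omega$ generate $K_X(D)$. Its residue $\Omega_D$ is a volume form on $D$. The top form $F^*\Omega$ has at most a simple pole along $S\times\{0\}$ and no other pole. It is therefore zero, since $H^0(\PP^1,K_{\PP^1}([0]))=0$. But its residue is $m\,e^*\Omega_D\neq0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm-enum}
Let $d=D\cdot\beta\geq2$ and let $p\in D$ be general. Then $N_\beta$ is the number of maps $f:\PP^1\to X$ of class $\beta$ with $f^*D=(d-1)[0]+[\infty]$ and $f(0)=p$, up to the scaling action of $\C^\times$. In particular $N_\beta\geq0$.
\end{theorem}

\begin{proof}
Let $\mathcal M$ be the space of genus zero relative stable maps \cite{Li} of class $\beta$, with markings $x_1,x_2$ of contact orders $d-1$ and $1$. It has virtual dimension $n-1$, and $N_\beta$ is the virtual degree of $\on{ev}_1:\mathcal M\to D$.

\emph{There are no degenerate maps over $U$.} Take a point of $\mathcal M$ over $p\in U$. Let $f:\Sigma\to X$ be its composite with the contraction of the expanded target. For each connected component $B$ of $f^{-1}(D)$, predeformability gives
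\[
\sum_{x_j\in B}(\text{contact order of }x_j)=D\cdot f_*[B]+\sum_i m_i .
\]
Here the $m_i$ are the intersection multiplicities with $D$ of the branches of $\Sigma$ that meet $B$ and do not lie in it.

Let $B$ be the component containing $x_1$. By Lemma \ref{lem-residue}(1), $f(B)=\{p\}$. Hence $m_1+\dots+m_k\geq d-1$ and $k\geq1$. As $\Sigma$ has genus zero, the $k$ branches lie on distinct components $\Sigma_1,\dots,\Sigma_k$. By Lemma \ref{lem-residue}(2), each $\Sigma_i$ has a second point mapping to $D$, so $D\cdot f_*[\Sigma_i]\geq m_i+1$. Since $D$ is ample,
\[
d\geq\sum_{i=1}^k(m_i+1)\geq d-1+k .
\]
Thus $k=1$, $m_1=d-1$ and $x_2\notin B$, and $f$ contracts every component other than $\Sigma_1$.

The contracted components form trees attached to $\Sigma_1$, each with at most one marking. A component covering a fibre in the expansion has at least two special points, and a constant component has at least three. So every such tree is a chain of totally ramified covers of fibres. By stability the target is not expanded, and $\Sigma=\Sigma_1$. The map has no automorphisms, because it is an immersion at $x_2$.

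\emph{The general map is unobstructed.} We use the triviality of the logarithmic tangent bundle along a general curve, as in \cite{KY}. Let $H$ be the scheme of maps of class $\beta$ with $f^*D=(d-1)[0]+[\infty]$. Its tangent and obstruction spaces at $f$ are $H^0(E)$ and $H^1(E)$, where $E=f^*T_X(-\log D)$ has rank $n$ and degree zero.

Let $H'$ be a component of $H_{\on{red}}$ that dominates $D$ under $f\mapsto f(0)$. The closure of the image of $H'\times\PP^1\to X$ is irreducible and strictly contains $D$, so it is $X$. By generic smoothness, for general $f\in H'$ the space $T_fH'$ and the section $df(s\partial_s)$ generate $E$ at a general point. Here $s$ is the coordinate on $\PP^1$. A generically generated bundle of degree zero on $\PP^1$ is trivial. Hence $H^1(E)=0$ and $h^0(E)=n$.

After shrinking $U$, the space $\on{ev}_1^{-1}(U)$ is therefore unobstructed and finite \'etale over $U$. Its degree is $N_\beta$.
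\end{proof}

\begin{lemma}\label{lem-T}
Some $N_d$ is positive. Moreover, all $a_k\geq0$ and $0<T<\infty$.
\end{lemma}

\begin{proof}
Let $d$ be the least anticanonical degree of a rational curve through a very general point $p\in X$. One-pointed stable maps of degree $d$ with the marking at $p$ are irreducible, free and birational onto their images. They form a smooth projective scheme of dimension $d-2$. By \cite[Theorems 3.3 and 3.4]{Kebekus}, the tangent direction at the marking defines a finite morphism from this scheme to $\PP^{n-1}$. The hyperplane class pulls back to $\psi$, so $a_d>0$.

By \eqref{eq-ct}, some $N_e$ is then nonzero, hence positive. Theorem \ref{thm-enum} and \eqref{eq-ct} give $a_k\geq0$ and $a_{em}\geq N_e^m$. Thus $T>0$. Finally, $\sum J_dt^d$ is entire of exponential type by \eqref{eq-Y}, so $T<\infty$.
\end{proof}

\section{Convergence of the potential}

Write $w_d=(d-1)N_d\geq0$. We use Pringsheim's theorem: a power series with nonnegative coefficients and finite positive radius of convergence is singular at the positive point of its circle of convergence.

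\begin{theorem}\label{thm-conv}
We have $0<R<T$. The series $W$ and $W'$ converge absolutely for $|x|\geq R$, with $W(R)=T$ and
\begin{equation}\label{eq-crit}
\sum_{d\geq2}(d-1)w_dR^{-d}\leq1 .
\end{equation}
The function $W$ is injective on $|x|>R$, and $K$ contains $\{|\lambda|\leq2R-T\}$. Either $\limsup N_d^{1/d}=R$, or $\Phi(\lambda)\asymp(\lambda-T)^{-1/2}$ as $\lambda\downarrow T$.
\end{theorem}

\begin{proof}
Since $\Phi>0$ on $(T,\infty)$, the map $x(\lambda)$ is an increasing real analytic diffeomorphism from $(T,\infty)$ onto $(R,\infty)$. At this stage we allow $R=0$.

Put $\rho=\limsup N_d^{1/d}$, which is finite by Theorem \ref{thm-you}. The series $W$ converges for $|x|>\rho$, and the inverse of $x(\lambda)$ continues it analytically along $(R,\infty)$. Pringsheim's theorem, in the variable $1/x$, gives $\rho\leq R$.

Thus the series represents this inverse on $(R,\infty)$, and $W(x)\to T$ as $x\downarrow R$. Some $w_d$ is positive, so $R>0$. By monotone convergence,
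\[
T=R+\sum_dw_dR^{1-d}>R.
\]
Letting $x\downarrow R$ in the inequality $W'(x)>0$ gives \eqref{eq-crit}.

For $|x|>R$ and $|y|\geq R$ with $x\neq y$, we have
\[
\frac{W(x)-W(y)}{x-y}=1-\sum_dw_d\sum_{j=1}^{d-1}x^{-j}y^{j-d}.
\]
By \eqref{eq-crit} the double sum has modulus less than $1$, so $W(x)\neq W(y)$. This proves injectivity. It also shows that $W$ maps the circle $|x|=R$ into $\partial K$. For $|x|>R$ we have $|W(x)|>R-(T-R)$, which gives the disc contained in $K$.

Suppose that $\rho<R$, so that $W$ is holomorphic at $R$. If $W'(R)\neq0$, then $x(\lambda)$ and $\Phi$ are holomorphic at $T$, contrary to Pringsheim's theorem for $\Phi$. So $W'(R)=0$. Since $W''(R)>0$ and $\Phi(W(x))=1/(xW'(x))$, we get $\Phi(\lambda)\asymp(\lambda-T)^{-1/2}$.
\end{proof}

\begin{remark}\label{rmk-mahler}
Suppose that $a_d$ is the constant term of $f^d$ for all $d$, where $f$ is a Laurent polynomial with nonnegative coefficients whose Newton polytope contains $0$ in its interior. Then $T$ is the minimum of $f$ on the positive orthant \cite[Section 3]{GI}. Let $y_0$ be the point where it is attained.

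On the compact torus through $y_0$ we have $|f|\leq T$. For $\lambda>T$, expanding the logarithm shows that the mean of $\log|\lambda-f|$ over this torus is $\log x(\lambda)$. By monotone convergence, $\log R$ is the mean of $\log|T-f|$. For toric surfaces, compare \cite{DK}.
\end{remark}

\section{Mirror symmetric Gamma conjecture for $\cO_{\pt}$}

\begin{theorem}\label{thm-pt}
The identity of Theorem \ref{intro-gamma}(1) holds.
\end{theorem}

\begin{proof}
The series $W$ converges absolutely and uniformly on $|x|=R$. By \eqref{eq-ct}, the left side is $(2\pi i)^n\sum_ka_k(-z)^{-k}/k!$. Since $\on{Ch}(\cO_{\pt})=(2\pi i)^n[\pt]$, the right side is $(2\pi i)^n$ times the degree zero part of $Y^-(1/z)1$. These agree.
\end{proof}

\section{Differential equations}

For large $\lambda$, put
\[
I(\lambda)=\int_0^\infty e^{-\lambda t}\,Y^+(t)1\,dt=e^\tau\sum_{d\geq0}J_d\,\Gamma(1+c+d)\,\lambda^{-1-c-d}.
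\]
Its degree zero part is $\Phi$. With $1/\Gamma(c)=c/\Gamma(1+c)$, we have
\begin{equation}\label{eq-IK}
I_K'(\lambda)=-I(\lambda)/\Gamma(c).
\end{equation}

For $s\in\frac12\mathbb Z$ with $s\geq1$, define
\[
\Lambda_s(u)=\begin{cases}\Gamma(1-s)\,u^{s-1},&s\notin\mathbb Z,\\[2pt]
\dfrac{(-1)^s}{(s-1)!}\,u^{s-1}\log u,&s\in\mathbb Z.\end{cases}
\]
This is the singular part of $\sum_{d\geq1}d^{-s}e^{-du}$ at $u=0$. Modulo polynomials, we have $\Lambda_{s+1}'=-\Lambda_s$ and $\Lambda_s(bu)=b^{s-1}\Lambda_s(u)$ for $b>0$. For integers $m\geq s$, we have $(-\partial_u)^m\Lambda_s=\Gamma(m+1-s)u^{s-m-1}$.

Let $P$ be the spectral projector of a simple eigenvalue of $A$. For the Poincar\'e pairing, $P$ is self-adjoint and $\delta-n/2$ is skew. Hence
\begin{equation}\label{eq-trace}
\on{tr}(\delta P)=n/2 .
\end{equation}

\begin{lemma}\label{lem-ode}
The function $I$ continues analytically along every path in $\C\setminus\Spec A$. Near a simple eigenvalue $\lambda_0$, each branch has the form
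\[
I(\lambda)=H(\lambda)+B(\lambda)\,\Lambda_{n/2}(\lambda-\lambda_0),
\]
with $H$ and $B$ holomorphic at $\lambda_0$. Under $(\Gamma)$ we have $T=T_0$ and $C>0$, and $B(T)=C\hG$ for the branch along $(T,\infty)$.
\end{lemma}

\begin{proof}
Let $m=n+1$ and $F(\lambda)=\int_0^\infty e^{-\lambda t}t^mY^+(t)\,dt$. Then $F1=(-\partial_\lambda)^mI$, and \eqref{eq-Y} gives
\[
F'(\lambda)(\lambda-A)=-F(\lambda)(m+1-\delta).
\]
This proves the first claim.

At $\lambda_0$ this system has a simple pole with residue $-(m+1-\delta)P$. The residue has rank one, and by \eqref{eq-trace} its nonzero eigenvalue is $-\nu$, where $\nu=m+1-n/2$. Put $u=\lambda-\lambda_0$. For odd $n$, every solution has the form $H_1+u^{-\nu}H_2$ with $H_1,H_2$ holomorphic. For even $n$, it has the form $H_1\log u+u^{-\nu}H_2$. Integrating $m\geq\nu$ times gives the stated form of $I$.

Now assume $(\Gamma)$. Definition \ref{def-gamma}(3) gives
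\[
(-\partial_\lambda)^mI(\lambda)=\big(C\hG+o(1)\big)\,\Gamma(\nu)(\lambda-T_0)^{-\nu}\qquad(\lambda\downarrow T_0),
\]
so $B(T_0)=C\hG$. In degree zero this shows that $\Phi$ is singular at $T_0$, and that $C>0$ because all $a_d\geq0$. As $\Phi$ is holomorphic for $|\lambda|>T_0$, we get $T=T_0$.
\end{proof}

\begin{corollary}\label{cor-rate}
The number $T$ is an eigenvalue of $A$. If it is simple, then $\limsup N_d^{1/d}=R$.
\end{corollary}

\begin{proof}
The function $\Phi$ is singular at $T$, so $T\in\Spec A$. If $T$ is simple, then $\Phi(\lambda)=O(|\log(\lambda-T)|)$ by Lemma \ref{lem-ode}, because $n\geq2$. Now apply Theorem \ref{thm-conv}.
\end{proof}

\begin{corollary}\label{cor-local}
For every pair $(X,D)$, the series $\sum_dc\,M_dx^{-d}$ converges when $|x|$ exceeds $R$ and the numbers $|W^{-1}(u)|$ for $u\in\Spec A\setminus K$.
\end{corollary}

\begin{proof}
On this region $W$ avoids $\Spec A$. By Lemma \ref{lem-ode} and \eqref{eq-IK}, the function $x^cI_K(W(x))$ continues along every path in it. This function is holomorphic at $x=\infty$, hence single valued on the region. Now use \eqref{eq-local}.
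\end{proof}

\section{Mirror symmetric Gamma conjecture for $\cO_X$}

By \eqref{def-Z} and \eqref{eq-local}, we have $\cZ(x)=V(W(x))$, where
\begin{equation}\label{eq-V}
V(\lambda)=\int_X\hG\,e^{-\tau}\sum_{d\geq0}(-1)^d\bar J_d\,\frac{\lambda^{c-d}}{\Gamma(1+c-d)}.
\end{equation}

\begin{theorem}\label{thm-O}
Assume $(\Gamma)$. Then $V$ is analytic on $(T,\infty)$. Near $T$ it equals $(\lambda-T)^{n/2}$ times a holomorphic function that is nonzero at $T$. Moreover, Theorem \ref{intro-gamma}(2) holds.
\end{theorem}

\begin{proof}
Consider row solutions of
\[
\eta'(\lambda)(\lambda-A)=\eta(\lambda)\,\delta .
\]
The residue at $T$ is $\delta P$, with eigenvalues $0$ and $n/2$. So there is a solution $\eta=(\lambda-T)^{n/2}\eta_1(\lambda)$, with $\eta_1$ holomorphic and $\eta_1(T)=\eta_1(T)P\neq0$.

The image of $P$ is a one-dimensional factor of the quantum cohomology ring, spanned by the idempotent $P1$. Hence $\eta_1(T)1\neq0$. The solution $\eta$ continues along $(T,\infty)$, and it has polynomial growth because infinity is a regular singularity.

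Integration by parts shows that $y(t)=t\int_T^\infty e^{-t\lambda}\eta(\lambda)\,d\lambda$ is a nonzero solution of $y'=-y(A+\delta/t)$. It is $O(e^{-Tt})$ as $t\to+\infty$. By Definition \ref{def-gamma}(2), we may scale $\eta$ so that $g=\eta1$ satisfies
\begin{equation}\label{eq-laplace}
t\int_T^\infty e^{-t\lambda}g(\lambda)\,d\lambda=\int_X\hG\,e^{-\tau}\sum_{d\geq0}(-1)^d\bar J_d\,t^{d-c}.
\end{equation}

We claim that $g=V$. The exponents at infinity are integers, so $g$ has a convergent expansion there in the terms $\lambda^{-d}(\log\lambda)^j$. For $d\in\mathbb Z$ and $\epsilon$ near $0$,
\[
t\int_T^\infty e^{-t\lambda}\frac{\lambda^{\epsilon-d}}{\Gamma(1+\epsilon-d)}\,d\lambda\equiv t^{d-\epsilon}\pmod{t\C[[t]]},
\]
and the omitted series is holomorphic in $\epsilon$.

The nonzero Taylor coefficients in $\epsilon$ of $\lambda^{\epsilon-d}/\Gamma(1+\epsilon-d)$ form a basis of $\lambda^{-d}\C[\log\lambda]$. Their transforms are $t^d(-\log t)^j/j!$, with $j\geq1$ when $d\geq1$. These are linearly independent modulo $t\C[[t]]$. So the expansion of $g$ is determined by the asymptotic expansion of \eqref{eq-laplace} at $t=0$. Comparison with \eqref{eq-V} gives $g=V$.

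Since $V(T)=0$, the left side of \eqref{eq-laplace} equals $\int_T^\infty e^{-t\lambda}dV$. By Theorem \ref{thm-conv}, we may substitute the convergent series $\lambda=W(x)$ for $x\in[R,\infty)$. Setting $t=1/z$ finishes the proof.
\end{proof}

\section{Large degree asymptotics}

In this section $n\geq3$ and $(\Gamma)$ holds. By Lemma \ref{lem-ode}, the limits $I(T)$ and $\Phi_0=\Phi(T)>0$ are finite. Put
\[
\Theta=\hG-I(T)/\Phi_0 .
\]

\begin{lemma}\label{lem-nonzero}
We have $c\,\Theta\neq0$.
\end{lemma}

\begin{proof}
Define $[\alpha,\alpha']=\pi^{-1}\int_X\sin(\pi c)\,\bar\alpha\,\alpha'$. For fixed $\alpha$ this depends only on $c\alpha'$. The reflection formula gives
\[
\frac{\sin\pi c}{\pi}\,\bar I^{(j)}(\lambda)=e^{-\tau}\sum_d(-1)^d\bar J_d\,\frac{\lambda^{c-d-j-1}}{\Gamma(c-d-j)} .
\]
In particular $[I^{(j)},\hG]=V^{(j+1)}$.

We next show that $[I^{(j)},I]=0$ for $j\leq n-2$. By \eqref{eq-L},
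\[
\int_X(Y^-1)\cup(t\partial_t)^k(Y^+1)=\int_X(t\partial_t+c\star_{\tau+c\log t})^k1 .
\]
The coefficient of $t^d$ on the right vanishes for $k<n+d$, by degree. Therefore
\[
\sum_{d_1+d_2=d}(-1)^{d_1}\int_X\bar J_{d_1}J_{d_2}\,q(c+d_2)=0
\]
for every polynomial $q$ of degree less than $n+d$. The coefficient of $\lambda^{-d-j-2}$ in $[I^{(j)},I]$ is this sum for $q(s)=\Gamma(1+s)/\Gamma(s-d-j)$, a polynomial of degree $d+j+1$. This proves the vanishing.

Suppose that $c\Theta=0$. Take $j=\lceil n/2\rceil-1$, which is at most $n-2$, and put $u=\lambda-T$. Then
\[
\Phi_0V^{(j+1)}(\lambda)=[I^{(j)}(\lambda),\,I(T)-I(\lambda)].
\]
We estimate the right side by Lemma \ref{lem-ode} and the left side by Theorem \ref{thm-O}. For even $n$, the right side is $O(u\log^2u)$, while the left side has a nonzero limit. For odd $n$, the right side is bounded, while the left side has order $u^{-1/2}$. Both are contradictions.
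\end{proof}

\begin{theorem}\label{thm-asym}
Assume also {\rm(S)}. Then the asymptotic formulas of Theorem \ref{intro-asym} hold, with
\[
\kappa=\frac{\iota\,C}{R\,\Phi_0^{\,n/2+1}}>0,\qquad
\kappa'=\frac{\iota\,C}{\Phi_0^{\,n/2}}\cdot\frac{e^{-\tau}R^{c}}{\Gamma(c)}\,\Theta\neq0 .
\]
\end{theorem}

\begin{proof}
Consider
\[
F_1=W(x)/x=1+\sum_dw_dx^{-d},\qquad F_2=e^{-\tau}x^cI_K(W(x))=1+c\sum_dM_dx^{-d}.
\]
Both are power series in $\xi=(R/x)^\iota$. They converge for $|\xi|<1$, by Theorem \ref{thm-conv}, Corollary \ref{cor-local} and (S).

\emph{Step 1: they are regular at every $\xi\neq1$ on the unit circle.} Let $|x_0|=R$ with $x_0^\iota\neq R^\iota$, and put $\lambda_0=W(x_0)\in\partial K$. If $|\lambda_0|=T$, then equality in the triangle inequality forces $\lambda_0=(x_0/R)T$. So $\lambda_0^\iota\neq T^\iota$ in every case. By (S), $\lambda_0$ is not an eigenvalue.

Continue $\Phi$ and $I_K$ from the region $|x|>R$ to a disc about $\lambda_0$. Then $x(\lambda)=\exp\int\Phi$ also continues to this disc. By \eqref{eq-crit} we have $|W'|\leq2$, so $|x'(\lambda_0)|\geq1/2$. The local inverse of $x(\lambda)$ extends $W$ across $x_0$, and with it $F_1$ and $F_2$.

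\emph{Step 2: the expansion at $\xi=1$.} Put $u=\lambda-T$, $v=\log(x/R)$ and $\Lambda=\Lambda_{n/2+1}$. Write $\equiv$ for equality modulo holomorphic functions and terms $O(|\cdot|^{n/2+1/3})$ in the variable concerned, uniformly in sectors of the slit plane. Integrating the expansion in Lemma \ref{lem-ode} gives
\begin{align*}
v&=\phi(u)-C\Lambda(u)+O(|u|^{n/2+1/3}),\\
I_K&=\chi(u)+\frac{C\hG}{\Gamma(c)}\Lambda(u)+O(|u|^{n/2+1/3}).
\end{align*}
Here $\phi$ and $\chi$ are holomorphic, with $\phi(0)=0$, $\phi'(0)=\Phi_0$ and $\chi'(0)=-I(T)/\Gamma(c)$.

Since $dv/du\to\Phi_0$, the map $u\mapsto v$ has an inverse for small $v$ with $|\arg v|<3\pi/4$. As $n\geq3$, this inverse satisfies
\[
u=\phi^{-1}(v)+C\Phi_0^{-1}\Lambda(v/\Phi_0)+O(|v|^{n/2+1/3}).
\]
Substituting, we find
\[
F_1\equiv\frac{\kappa}{\iota}\,\Lambda(v),\qquad F_2\equiv\frac{\kappa'}{\iota}\,\Lambda(v).
\]

\emph{Step 3: coefficients.} The series $\sum_{\iota\mid d}d^{-n/2-1}e^{-dv}$ has singular part $\Lambda(v)/\iota$. By Steps 1 and 2, both $F_i$ are holomorphic in a domain
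\[
\{|\xi|<1+\epsilon,\ \xi\neq1,\ |\arg(\xi-1)|>\theta\}\qquad\text{with }\theta<\pi/2 .
\]
On such a domain, a function that is $O(|1-\xi|^a)$ has $k$-th Taylor coefficient $O(k^{-a-1})$ \cite[Theorem 1]{FO}. We apply this to the error terms, with $a=n/2+1/3$. Since $w_d=(d-1)N_d$, both formulas follow. Lemma \ref{lem-nonzero} gives $\kappa'\neq0$.
\end{proof}

\section{Examples}

\begin{proposition}\label{prop-ex}
Let $n\geq3$ and $\tau=0$. Then $(\Gamma)$ and {\rm(S)} hold for Fano complete intersections in projective space with $\iota\geq2$, and for Grassmannians.
\end{proposition}

\begin{proof}
A smooth $D$ exists by Bertini's theorem, and $(\Gamma)$ is proved in \cite{GGI,GI,SS,Ke}. By Theorem \ref{thm-conv}, it suffices to show that $|u|<2R-T$ for every eigenvalue $u$ with $u^\iota\neq T^\iota$.

\emph{Complete intersections.} The only possible such eigenvalue is $0$; see \cite{SS}. Since $\Phi_0$ is finite, $W'(R)>0$, so the inequality \eqref{eq-crit} is strict. Hence $T-R=\sum w_dR^{1-d}<R$, as required.

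\emph{Grassmannians.} Projective spaces are covered by the first case. So let $X=\on{Gr}(k,N)$ with $2\leq k\leq N/2$, for which $\iota=N$. The eigenvalues are $N$ times the sums of $k$ distinct $N$-th roots of $(-1)^{k-1}$ \cite[Section 6]{GGI}. Consecutive roots give the numbers $\zeta T$, and $T\leq N^2/2$.

Take a set of $k$ roots that are not consecutive. Order all $N$ roots by their angles $\theta_1\leq\dots\leq\theta_N$ with the direction of its sum, alternating sides. Then $\theta_{j+2}=\theta_j+2\pi/N$. The index sets $\{1,\dots,k\}$ and $\{1,\dots,k-1,k+1\}$ give consecutive roots. For any other set, the sum of cosines is smaller than that of the first set by at least
\[
\min_{j=k-1,k}(\cos\theta_j-\cos\theta_{j+2})\geq1-\cos(2\pi/N)\geq8/N^2 .
\]
So the corresponding eigenvalue satisfies $|u|\leq T-8/N\leq T(1-16/N^3)$.

It remains to show that $(T-R)/T<8/N^3$. As conjectured in \cite{BCKS} and proved in \cite{MR}, $a_d$ is the constant term of $f^d$, where
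\[
f=y_{1,1}+\sum\frac{y_{i+1,j}}{y_{i,j}}+\sum\frac{y_{i,j+1}}{y_{i,j}}+\frac1{y_{k,N-k}}
\]
is the Laurent polynomial of the $k\times(N-k)$ grid.

Give $y_{i,j}$ the level $i+j-1$. For $l<N$, let $f_l$ be the sum of the terms whose numerator has level $l$, and let $f_N$ be the last term. Rescaling the variables one level at a time shows that $a_d=0$ unless $d=Nm$, and that
\[
a_{Nm}=\frac{(Nm)!}{(m!)^N}\cdot\big(\text{constant term of }(f_1\cdots f_N)^m\big).
\]
This constant term is at most the value of $(f_1\cdots f_N)^m$ at the point $y_0$ of Remark \ref{rmk-mahler}. By the inequality of arithmetic and geometric means, that value is at most $(T/N)^{Nm}$. Stirling's bounds now give
\[
a_{Nm}T^{-Nm}\leq\sqrt N\,(2\pi m)^{-(N-1)/2}.
\]
Therefore
\[
\frac{T-R}{T}\leq\sum_{m\geq1}\frac{a_{Nm}}{Nm\,T^{Nm}}\leq\frac{\zeta(5/2)}{\sqrt N\,(2\pi)^{(N-1)/2}}<\frac8{N^3}.
\]
For the last step, note that $\zeta(5/2)N^{5/2}(2\pi)^{-(N-1)/2}$ is less than $3$ at $N=4$ and decreases for $N\geq4$.
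\end{proof}

\end{document}
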